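\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\newcommand{\kB}{k_{\rm B}}
\newcommand{\Vm}{V_{\rm max}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NA}{{\rm NA}}

\title{Diffraction limit on the uniformity of a three-dimensional optical box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how uniform a three-dimensional dark optical box can be, as measured by the exponent $p$ of an equivalent $r^p$ potential. For light of wavenumber $k$, a sphere of radius $R$, and a peak light shift $D$ times the energy of the atoms, we prove that the largest possible exponent is asymptotically $(12\ln D)^{1/3}(kR)^{2/3}$, and we give a field that attains it. No convex shape of equal volume improves on this limit by more than a factor of five, while the usual cylinder with flat end caps is limited to order $(kR\ln D)^{1/2}$. At the volume and wavelength of the first three-dimensional box, which had $p=13\pm2$, our field has $p>104$, and two crossed beams of numerical aperture $0.5$ give $p>61$. The results are analytical and concern the ideal optical potential.
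\end{abstract}


\maketitle

Optical boxes hold quantum gases at nearly constant density, and are now used to study sound, turbulence and phase transitions~\cite{Navon}. The first three-dimensional (3D) box was made by Gaunt {\it et al.}~\cite{Gaunt}, who condensed $^{87}$Rb in the dark cylinder enclosed by a hollow beam and two light sheets. They described its flatness by an equivalent potential $r^p$ with $p=13\pm2$. The saturated thermal atom number grew as $T^\gamma$ with $\gamma=1.73\pm0.06$, compared with $3/2$ for a uniform gas. However, some of the problems that motivate these traps need much flatter potentials. A clean observation of the correlation-induced shift of the condensation temperature is estimated to require $p\gtrsim100$~\cite{Navon}.

Progress towards this goal has come from better optics and larger traps. Measurements on 3D gases have reached $\gamma=1.65$, or $p\approx20$~\cite{Schmidutz,Navon}. Exponents of 87~\cite{Hueck}, 104~\cite{Ren} and 152~\cite{Frye} have been fitted to the intensity in a single plane, the last for a millimetre-sized pattern. Dark traps have also been optimised within particular families of beams~\cite{Kaplan,Jaouadi}. The wall thickness is commonly taken to be limited by the wavelength $\lambda$~\cite{Navon}, which would allow $p\propto R/\lambda$ in a box of size $R$. To our knowledge, the limit over all light fields has not been established.

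Here we find this limit, and show that it grows only as $(R/\lambda)^{2/3}$. We prove upper bounds for every convex box, and construct a spherical box that attains its bound asymptotically, including the prefactor. Flat end caps lower the power to at most $1/2$. We also give a two-beam design that retains the power $2/3$ at finite aperture.

We consider any bounded potential of the form
\begin{equation}
V=\sum_j|u_j|^2,\quad (\nabla^2+k_j^2)u_j=0,\quad k_j\le k=\frac{2\pi}{\lambda}.
\label{eq:model}
\end{equation}
The $u_j$ are the Cartesian components of mutually incoherent fields, scaled by the polarisability, and the sum may be an integral. This covers the scalar light shift of blue-detuned light in free space, with any aperture, polarisation or coherence, including time-averaged potentials. Energies are measured from darkness, and gravity is taken to be cancelled.

Let the box $\Omega$ have volume $|\Omega|=4\pi R^3/3$ and surface $\Sigma$ of area $S$. Let $E>0$ be the minimum of $V$ on $\Sigma$, let $\bar V$ be its mean over $\Omega$, and let $\Vm$ be its supremum over all space. We define
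\begin{equation}
p=3E/\bar V-3,\qquad D=\Vm/E .
\label{eq:def}
\end{equation}
For a power-law potential this returns the exponent. In general it penalises both soft walls and light on the floor.

The same $p$ controls the thermodynamics. Suppose that $V$ vanishes somewhere in the trap, and take $\Omega$ to be the region of the trap where $V<E$. Then $\Phi(E)=\int_\Omega(E-V)$ obeys $E\Phi'/\Phi=1+3/p(E)$. For energies above the barrier, we treat it as impenetrable and use $p(E)=3E/\bar V-3$, which then increases with $E$. With $\beta=1/\kB T$, thermal wavelength $\lambda_T$ and polylogarithms $g_\alpha$, the semiclassical saturated atom number is
\begin{equation*}
\lambda_T^{-3}\!\int g_{3/2}(e^{-\beta V})\,d^3r=\lambda_T^{-3}\beta^2\!\int_0^\infty\!\Phi(E)\,g_{-1/2}(e^{-\beta E})\,dE .
\end{equation*}
Changing variable to $\beta E$ and differentiating gives
\begin{equation}
\gamma=3/2+\left\langle 3/p(E)\right\rangle ,
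\label{eq:gamma}
\end{equation}
where the average has the positive weight $\Phi\,g_{-1/2}$. For constant $p$ this is the relation used in Ref.~\cite{Gaunt}.

Our results are as follows. Let $\Lambda>0$ solve $e^\Lambda=1+4D\Lambda$, so that $\Lambda=\ln D+O(\ln\ln D)$ for large $D$. For every field~(\ref{eq:model}),
\begin{align}
p+3&\le(12\Lambda)^{1/3}(kR)^{2/3}+3\Lambda &&(\Omega\text{ a ball}),\label{eq:ball}\\
p+3&\le 11\,\Lambda^{1/3}(kR)^{2/3}+480\Lambda &&(\Omega\text{ convex}).\label{eq:convex}
\end{align}
The first bound is asymptotically attained. As $D\to\infty$ with $\ln D/(kR)\to0$, the largest exponent of a spherical box with dynamic range at most $D$ is
\begin{equation}
p_{\rm max}=[1+o(1)]\,(12\ln D)^{1/3}(kR)^{2/3}.
\label{eq:main}
\end{equation}
In this limit Eq.~(\ref{eq:convex}) is less than $5p_{\rm max}$. For a cylinder of radius $a$ and length $L$, with $ka\ge C\ln 2D$ and $kL^2\ge a$,
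\begin{equation}
p+3\le C\,L\left(k\ln(2D)/a\right)^{1/2}.
\label{eq:flat}
\end{equation}
Throughout, $C$ and $c$ denote positive numerical constants that may change between appearances. At fixed aspect ratio, a cylinder therefore falls short of the sphere by a factor of at least $c\,(kR/\ln D)^{1/6}$.

The two powers have a simple qualitative origin. Light that does not cross the dark region must graze its wall, and a layer of light of thickness $\delta$ stays collimated only for a distance $k\delta^2$. Over this distance a curved wall recedes by about $(k\delta^2)^2/R$, which must exceed $\delta$. This gives $\delta\gtrsim(R/k^2)^{1/3}$, the familiar width of a caustic~\cite{Berry}. A flat wall does not recede, so it needs $k\delta^2\gtrsim a$.

The caustic scale also governs the boundary values of Neumann eigenfunctions~\cite{Tataru,Barnett}, and Bessel modes are known to limit three-ball inequalities for the Helmholtz equation~\cite{Berge}. Our fields obey no boundary condition, and the aim is the sharp dependence on $D$. The proof adapts the frequency-function method of Almgren and of Garofalo and Lin~\cite{Garofalo}.

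We now prove Eqs.~(\ref{eq:ball}) and (\ref{eq:convex}). Let $\core$ be either a point or a smooth convex body. Let $\Omega_t$ be the set of points within a distance $t$ of $\core$, and let $\Sigma_t$ be its surface, with normal $\bm n$. Quadratic expressions in $u$ are summed over $j$. Define
\begin{align*}
M(t)&=\int_{\Omega_t}V, & m(t)&=M'=\oint_{\Sigma_t}V,\\
F(t)&=\frac12\oint_{\Sigma_t}\partial_nV, & G(t)&=\oint_{\Sigma_t}|\partial_nu|^2 .
\end{align*}
The Cauchy--Schwarz inequality gives $F^2\le mG$. Put $U=\sum_jk_j^2|u_j|^2\le k^2V$ and $Q=|\nabla u|^2-U$. Since $Q=\nabla^2V/2$, we have $F=\int_{\Omega_t}Q$.

For any Lipschitz vector field $\bm X$, Eq.~(\ref{eq:model}) implies Rellich's identity~\cite{Rellich},
\begin{multline*}
\nabla\cdot\left[\bm XQ-2\,{\rm Re}\,(\bm X\cdot\nabla u^*)\nabla u\right]\\
=Q\,\nabla\cdot\bm X-2\,{\rm Re}\sum_{i,l}\partial_iX_l\,\partial_iu^*\,\partial_lu .
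\end{multline*}
We take $\bm X(\bm r)$ to be the vector to $\bm r$ from the nearest point of $\core$. It equals $t\bm n$ on $\Sigma_t$, so the left side integrates to $t(F'-2G)$. For a point, $\partial_iX_l=\delta_{il}$ and the right side is $Q-2U$. For a body, $\partial_iX_l$ is symmetric with eigenvalues in $[0,1]$, so the right side is at least $-|\nabla u|^2-3U=-Q-4U$. Hence
\begin{equation}
t(F'-2G)\ge
\begin{cases}
F-2k^2M&\text{(point)},\\
-F-4k^2M&\text{(body)}.
\end{cases}
\label{eq:rellich}
\end{equation}
We also have $tm'=2tF+\eta m$, where $\eta$ is the $V$-weighted mean of $t\,\nabla\cdot\bm n$ on $\Sigma_t$. For a point $\eta=2$, and for a body $0\le\eta\le2$.

Now introduce
\begin{equation*}
P=\frac{tm}{M}=\frac{d\ln M}{d\ln t},\qquad y=\frac{tF}{m},\qquad\sigma=P-2y-3,
\end{equation*}
and let a dot denote $t\,d/dt$. Wherever $m>0$,
\begin{equation}
\dot P=-P(\sigma+2-\eta),\quad \dot y=y+\frac{t^2F'}{m}-y(2y+\eta).
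\label{eq:flow}
\end{equation}
Inserting Eq.~(\ref{eq:rellich}) and $t^2G/m\ge y^2$ gives $\dot y\ge-2k^2t^2/P$ for a point, and $\dot y\ge-\eta y-4k^2t^2/P$ for a body. If $\sigma\ge0$ then $2y\le P$, and it follows that
\begin{equation*}
\dot\sigma\le-P(\sigma-\sigma_*),\quad
\sigma_*=\begin{cases}4k^2t^2/P^2&\text{(point)},\\2+8k^2t^2/P^2&\text{(body)}.\end{cases}
\end{equation*}

The key step is that $\sigma\le\sigma_*$ everywhere. Suppose instead that $\sigma>\sigma_*$ at some $t_0$. As $t$ is decreased, $\sigma$ and $P$ then grow while $\sigma_*$ falls. The inequality therefore persists, with $m>0$, down to $t=0$. Thus $\dot P\le-\sigma(t_0)P$, and $P$ diverges as $t\to0$. This is impossible. For a point $P$ has a finite limit because $V$ is analytic, and for a body $P\to0$. Equation~(\ref{eq:flow}) now yields
\begin{equation}
\frac{d(P^2)}{d\ln t}\ge-c_1P^2-c_2k^2t^2,
\label{eq:mono}
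\end{equation}
with $(c_1,c_2)=(0,8)$ for a point and $(8,16)$ for a body. At zeros of $m$ this holds trivially. In particular, on concentric balls {\it the quantity $P^2+4k^2t^2$ never decreases}, whatever the light field.

Equation~(\ref{eq:mono}) forces a steep wall to keep rising. Start from $t=\rho$, write $s=\ln(t/\rho)$ and $P_0=P(\rho)>0$, and set
\begin{equation*}
B=(c_1+2)P_0^2+c_2k^2\rho^2,\quad s_1=\frac{P_0^2}{B},\quad H=\frac{2P_0^3}{3B}.
\end{equation*}
For $0\le s\le s_1$, wherever $P\le P_0$, the right side of Eq.~(\ref{eq:mono}) is at least $-(B-2P_0^2)e^{2s_1}$. This is at least $-B$, because $e^{2s_1}\le1/(1-2s_1)$. So $P^2\ge P_0^2-Bs$, and integration gives
\begin{equation}
M(\rho e^{s_1})\ge e^HM(\rho).
\label{eq:growth}
\end{equation}
Both sides are continuous in $\core$, so by approximation this also holds for non-smooth convex bodies. The definition of $H$ is a cubic equation for $P_0$, and implies
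\begin{equation}
P_0\le\tfrac32(c_1+2)H+\left(\tfrac32c_2H\right)^{1/3}(k\rho)^{2/3}.
\label{eq:P0}
\end{equation}

We next choose $\core$ and $\rho$ so that $\Omega_\rho\subset\Omega$ and $\Sigma_\rho$ covers at least a fraction $\theta$ of $\Sigma$. For a ball we take its centre, $\rho=R$ and $\theta=1$. For general convex $\Omega$ we use a standard rolling-ball argument~\cite{Schuett}. Take $\rho=|\Omega|/(8S)$, and let $\core$ consist of the points of $\Omega$ that are at least $\rho$ from $\Sigma$. The inradius of a convex body is at least $|\Omega|/S=8\rho$, so $\core$ contains a copy of $\Omega$ scaled by $7/8$. Projection to the nearest point of $\core$ maps $\Sigma\cap\Sigma_\rho$ onto the surface of $\core$ and does not increase distances. We may therefore take $\theta=(7/8)^2$. The isoperimetric inequality gives $\rho\le R/24$.

In both cases $m(\rho)\ge\theta SE$, and hence
\begin{equation}
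\bar V|\Omega|\ge M(\rho)\ge\frac{\rho\,\theta SE}{P_0},\qquad p+3\le\frac{3|\Omega|}{\rho\,\theta S}P_0 .
\label{eq:link}
\end{equation}
For $t\ge\rho$ the area of $\Sigma_t$ is at most $St^2/\rho^2$. Between $s=0$ and $s_1$, therefore, $M$ grows by at most $DES\rho\,(e^{3s_1}-1)/3$. With Eqs.~(\ref{eq:growth}) and (\ref{eq:link}) and $P_0s_1=3H/2$, this gives
\begin{equation*}
e^H-1\le\frac{3DH}{2\theta}\,\frac{e^{3s_1}-1}{3s_1}\le4DH .
\end{equation*}
The last step uses $s_1\le1/2$ for the ball and $s_1\le1/10$ otherwise. Thus $H\le\Lambda$. The prefactor of $P_0$ in Eq.~(\ref{eq:link}) is $1$ for the ball and $24\times64/49$ otherwise, so Eq.~(\ref{eq:P0}) proves Eqs.~(\ref{eq:ball}) and (\ref{eq:convex}).

We now turn to flat walls and prove Eq.~(\ref{eq:flat}). Let one end cap be the disc $|\bm\xi|\le a$ in the plane $z=0$, with the box at $z<0$. Choose an integer $n$ with $4\le n\le ka$, and put $h=(a/nk)^{1/2}\le L/2$. We use the window
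\begin{equation*}
\chi(\bm\xi)\propto\left[{\rm sinc}(8\xi_1/a)\,{\rm sinc}(8\xi_2/a)\right]^n,\qquad\int\chi^2=1,
\end{equation*}
where ${\rm sinc}\,x=\sin x/x$. Its spectrum lies in $|\bm q|\le b=8\sqrt2\,n/a$. Let $W=\chi^2+|\nabla\chi|^2/b^2+|\nabla^2\chi|^2/b^4$, so that $\int W\le3$ by Plancherel's theorem. For $|\bm\xi|>a/2$ one of the two sinc functions is below $1/2$ in modulus, and the derivatives remove at most two of its $n$ factors. The squared normalisation factor is at most $Cn/a^2$. This outer region therefore contributes at most $Cn4^{-n}\le C2^{-n}$ to $\int W$.

Centre the window at any $\bm\xi_0$ and put $w=\chi u_j$. Then $\partial_z^2w=\A w+f$, where
\begin{equation*}
\A=-\nabla_\perp^2-k_j^2,\qquad f=2\nabla_\perp\cdot(u_j\nabla\chi)-u_j\nabla^2\chi .
\end{equation*}
A bounded solution $u_j$ has its spectrum on the sphere of radius $k_j$. The transverse spectra of $w$ and $f$ thus lie in $|\bm q|\le k_j+b$, where $\A\le2kb+b^2\le C/h^2$. With $\|\cdot\|$ the $L^2$ norm over $\bm\xi$, we also have
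\begin{equation*}
h^2\|f\|\le C\left(\|u_j\nabla\chi\|/b+\|u_j\nabla^2\chi\|/b^2\right).
\end{equation*}
Solving the equation in $z$ gives, for $0<\tau\le h$,
\begin{multline*}
w(0)=2\cosh(\tau\sqrt\A)\,w(-\tau)-w(-2\tau)\\
+\int_{-2\tau}^0\frac{\sinh[(\tau-|z+\tau|)\sqrt\A]}{\sqrt\A}\,f(z)\,dz .
\end{multline*}
The two operators have norms at most $C$ and $Ch$. Taking squared norms, averaging over $\tau$ and summing over $j$, we obtain
\begin{equation*}
\int\chi^2\,V(\bm\xi,0)\,d^2\xi\le\frac Ch\int_{-2h}^0dz\int W\,V(\bm\xi,z)\,d^2\xi .
\end{equation*}
Averaging this over $|\bm\xi_0|\le a/2$ yields
\begin{equation*}
(1-C2^{-n})E\le\frac{C}{a^2h}\int_\Omega V+C2^{-n}DE .
\end{equation*}
No constant depends on $n$. A choice $n\le C\ln2D$ therefore makes both error terms smaller than $E/4$. Then $\bar V\ge cEh/L$, which is Eq.~(\ref{eq:flat}).

We now construct a field that attains Eq.~(\ref{eq:main}). The multipoles $j_\ell(kr)\bm X_{\ell\mu}$, with $\bm X_{\ell\mu}$ the vector spherical harmonics, are exact source-free Maxwell fields, and $\sum_\mu|\bm X_{\ell\mu}|^2$ is constant~\cite{Jackson}. An equal incoherent mixture of the $2\ell+1$ modes therefore gives
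\begin{equation}
V\propto j_\ell^2(kr)\propto J_\nu^2(kr)/r,\qquad\nu=\ell+1/2 .
\label{eq:multipole}
\end{equation}
On concentric balls $P=p+3$, and $P\to2\nu+2$ at the centre. Writing $x=kR\le\ell$, Eq.~(\ref{eq:mono}) immediately gives
\begin{equation}
p+3\ge2\sqrt{(\nu+1)^2-x^2}.
\label{eq:lower}
\end{equation}

To bound $D$ we use $\psi=xJ_\nu'/J_\nu$, which obeys $x\psi'=\nu^2-x^2-\psi^2$ and starts as $\nu-x^2/(2\nu+2)$. For $0<x\le\nu$,
\begin{equation}
\sqrt{\nu^2-x^2}\le\psi\le\sqrt{\nu^2-x^2+x^{4/3}} .
\label{eq:barrier}
\end{equation}
Both bounds hold near $x=0$, and neither curve can be crossed. On the lower curve $\psi'=0$, while the curve is falling. On the upper curve $\psi'=-x^{1/3}$, while the slope of the curve exceeds $-x/\psi\ge-x^{1/3}$. Integrating the upper bound from $x$ to $\nu$, with $1/x'\le x'/x^2$, gives
\begin{equation}
\ln\frac{J_\nu^2(\nu)}{J_\nu^2(x)}\le\Gamma-\frac23,\quad\Gamma=\frac{2(\nu^2-x^2+\nu^{4/3})^{3/2}}{3x^2}.
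\label{eq:Gamma}
\end{equation}
For $\nu\ge1$ it is known that $\nu^{1/3}J_\nu(\nu)\ge J_1(1)>0.44$~\cite{Watson} and that $\nu^{1/3}|J_\nu|<0.675$ on the positive axis~\cite{Landau}. Since $V$ increases up to $r=R$, we conclude that
\begin{equation}
D\le1.21\,e^\Gamma .
\label{eq:D}
\end{equation}

Given an allowed dynamic range $D$, choose the largest $\ell$ for which $1.21e^\Gamma$ does not exceed it. For $1\ll\ln D\ll x$ we then have $\nu/x\to1$ and $\nu^2-x^2=[1+o(1)](3x^2\ln D/2)^{2/3}$. Equations~(\ref{eq:lower}) and (\ref{eq:ball}) now agree to leading order, which proves Eq.~(\ref{eq:main}).

This box also stays flat up to the top of its barrier, which is the first and highest maximum of $j_\ell^2$. Lommel's integral~\cite{Watson} gives $P=2x^2/(\psi^2+x^2-\nu^2)$. For $x\le\nu$, Eqs.~(\ref{eq:mono}) and (\ref{eq:barrier}) then give $P\ge\max\{2\sqrt{\nu^2-x^2},\,2x^{2/3}\}\ge\nu^{2/3}$. Between $x=\nu$ and the maximum, write $x=\nu\exp(\tau\nu^{-2/3})$. The equation for $\psi$ gives $0<\psi\le\nu^{2/3}(1-\tau^2)$, so $\tau\le1$ and
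\begin{equation*}
2/P\le\nu^{-2/3}\left[(1-\tau^2)^2+2\tau\right]\le2\nu^{-2/3}.
\end{equation*}
Hence $p(E)\ge\nu^{2/3}-3$ at all energies.

The box of Ref.~\cite{Gaunt} had $\lambda=532\;$nm, radius $15\;\mu$m and length $63\;\mu$m. The sphere of equal volume has $R=22\;\mu$m and $x=260$. For $\ell=264$ we find $\Gamma=2.55$, so that $D<16$ and
\begin{equation*}
p>104 .
\end{equation*}
Equation~(\ref{eq:ball}) shows that at $D=16$ no field can exceed $p=184$ in this sphere. At the depth $\kB\times2\;\mu$K of that experiment, $p(E)>104$ holds up to $\kB\times125\;$nK, which is above its condensation temperature of $92\;$nK. At all energies $p>38$, so Eq.~(\ref{eq:gamma}) gives $\gamma<1.58$ at every temperature. At the $764\;$nm wavelength and $2.8\;$mm maximal size of Ref.~\cite{Frye}, where $x\approx11500$, the choice $\ell=11516$ gives $p>1260$ with $D<16$.

The power needed is modest. An intensity $I_Aj_\ell^2$ carries an incoming power $\pi I_A/k^2$, which by the bound on $J_\nu(\nu)$ is below $10.4\,\nu^{5/3}/k^2$ times the peak intensity. Taking the Rb polarisability at $532\;$nm to be $-250$ atomic units, a shift of $\kB\times1\;\mu$K needs about $18\;\mu{\rm W}/\mu{\rm m}^2$. The $22\;\mu$m box then needs about $30\;$mW at most, although this must arrive from all directions.

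Finally, we show that two beams of numerical aperture $\NA$ suffice for the power $2/3$. The geometry is that of crossed vortex traps~\cite{Jaouadi,Li}, here made with high-order Bessel beams~\cite{Arlt}. In cylindrical coordinates $(\varrho,\phi,z)$, and for integer $\nu$, take
\begin{align*}
\bm u&=\bm e_+U_\nu e^{i\nu\phi}+\bm e_-U_{\nu+2}\,e^{i(\nu+2)\phi},\\
U_n&=A\int_{\kappa_0}^{\kappa_0+\Delta}e^{i\kappa z}J_n(K\varrho)\,d\kappa .
\end{align*}
Here $\bm e_\pm=(\hat{\bm x}\pm i\hat{\bm y})/\sqrt2$ and $\Delta=\pi/(4a)$, and $K=\sqrt{k^2-\kappa^2}$ runs from $K_0=k\,\NA$ down to $K_1$. This field is divergence-free and solves Maxwell's equations exactly. We add an identical, mutually incoherent beam at right angles. The box is the intersection of the two cylinders of radius $a<\nu/K_0$, and has volume $16a^3/3$.

Inside this region $\vartheta=(\kappa-\kappa')z$ has modulus at most $\pi/4$. The intensity $|U_n|^2$ is then a double integral of the non-negative terms $\cos\vartheta\,J_n(K\varrho)J_n(K'\varrho)$. The operator $\bm r\cdot\nabla$ multiplies each term by $\psi(K\varrho)+\psi(K'\varrho)-\vartheta\tan\vartheta$, with $\psi$ of order $n$. By Eq.~(\ref{eq:barrier}),
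\begin{equation}
\bm r\cdot\nabla V\ge p_0V,\qquad p_0=2\sqrt{\nu^2-K_0^2a^2}-1 .
\label{eq:crossed}
\end{equation}
For $p_0>0$, the potential thus falls inwards along every ray at least as fast as $r^{p_0}$. Averaging along the rays gives $p(E)\ge p_0$ for all $E$ up to $E_0$, the minimum of $V$ on the surface of the region.

We have $E_0\ge A^2\Delta^2J_\nu^2(K_1a)/\sqrt2$ and $\Vm\le4A^2\Delta^2(0.675)^2\nu^{-2/3}$. Hence $\Vm/E_0\le7e^\Gamma$, with $\Gamma$ evaluated at $x=K_1a$. At fixed aperture $(K_0-K_1)a$ stays bounded, so choosing $\nu$ as before gives
\begin{equation}
p\ge[1-o(1)]\,(12\ln D)^{1/3}(ka\,\NA)^{2/3}.
\end{equation}
By Plancherel's theorem for the Hankel transform, the total power is $8\pi A^2\Delta/k$ in units where $V$ is the intensity. By Eq.~(\ref{eq:Gamma}) this is at most $121\,(a/k)\,\nu^{2/3}e^\Gamma E_0$. The volume and wavelength of Ref.~\cite{Gaunt} correspond to $ka\approx240$. For $\NA=0.5$ and $\nu=124$ we find $\Gamma=3.99$ and $p>61$. This holds up to $\kB\times100\;$nK with a power of about $0.5\;$W, compared with the $0.7\;$W used in that experiment.

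In conclusion, we have found the limit that diffraction places on the uniformity of a convex 3D dark box, and a field that reaches it asymptotically for the sphere. The limit can be approached in large traps only with curved walls, and exponents measured in one focal plane need not carry over to three dimensions. The target $p\gtrsim100$ is nevertheless compatible with the size of existing boxes.

Our values describe ideal potentials and have not been tested experimentally. Aberrations, stray light, imperfect levitation and the finite-size corrections of a hard-walled box would all add to the deviations from a uniform gas. The constants in Eqs.~(\ref{eq:convex}) and (\ref{eq:flat}) are not optimised, and the best convex shape and the limit for non-convex boxes remain open. Darkness is also essential. Two plane waves can produce $1+\cos(\bm q\cdot\bm r+\varphi)$ for any $|\bm q|\le2k$, so walls of thickness $\sim\lambda$ can be built on top of a bright offset, which Eq.~(\ref{eq:def}) counts as an imperfection. A convex box that beats our bounds must use such a floor, or go beyond Eq.~(\ref{eq:model}), for example with red-detuned compensation, near fields or dark-state potentials~\cite{Lacki}.

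\end{document}
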